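\documentclass[a4paper,11pt]{article}
\usepackage{amssymb,mathtools,amsthm,amsmath}
\usepackage{hyperref}
\usepackage[margin=3cm]{geometry}

\theoremstyle{plain}
\newtheorem{theorem}{\bf Theorem}
\newtheorem{conjecture}[theorem]{\bf Conjecture}
\newtheorem{proposition}[theorem]{\bf Proposition}
\newtheorem{corollary}[theorem]{\bf Corollary}
\newtheorem{lemma}[theorem]{\bf Lemma}
\numberwithin{theorem}{section}
\numberwithin{equation}{section}

\newcommand{\F}{\mathbb{F}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cZ}{\mathcal{Z}}
\newcommand{\fa}{\mathfrak{a}}
\newcommand{\tol}[2]{\mathcal{T}_{#2}(#1)}
\DeclareMathOperator{\lk}{lk}
\DeclareMathOperator{\reg}{reg}
\DeclareMathOperator{\Tor}{Tor}

\begin{document}

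\title{Asymptotically sharp bounds for the Leray and collapsibility numbers of tolerance complexes}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
The \emph{$t$-tolerance complex} $\tol{K}{t}$ of a simplicial complex $K$ consists of the sets that can be turned into faces of $K$ by deleting at most $t$ elements. Kim and Lew conjectured that $\tol{K}{t}$ is $(\eta-1)$-Leray if $K$ is $d$-Leray, and $(\eta-1)$-collapsible if $K$ is $d$-collapsible, where $\eta=\eta(d+1,t+1)$ is the Erd\H{o}s--Gallai number.

We prove the first conjecture up to a factor $1+o(1)$ as $d+t\to\infty$, with no relation assumed between $d$ and $t$. For $d\geq 2$, the largest possible Leray number of $\tol{K}{t}$ is $(1+o(1))\max_k\,(d+1-k)\binom{k+t}{t}$.

We also show that the collapsibility number of $\tol{K}{t}$ is bounded in terms of $t$ and the collapsibility number of $K$. We prove the second conjecture up to a factor $1+o(1)$ as $t\to\infty$, uniformly for $d\leq t^{1/4}$, and we prove it exactly for $d=1$.
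\end{abstract}

\section{Introduction}

Let $K$ be a simplicial complex on a finite set $V$. If a face $\sigma$ of size at most $d$ lies in exactly one maximal face, then deleting all the faces that contain $\sigma$ is an \emph{elementary $d$-collapse}. We call $K$ \emph{$d$-collapsible} if a sequence of such steps leads to the void complex. We call it \emph{$d$-Leray}, over a fixed field $\F$, if $\tilde H_i(K[U];\F)=0$ for all $U\subset V$ and $i\geq d$. The least such $d\geq0$ are the \emph{collapsibility number} $C(K)$ and the \emph{Leray number} $L(K)$.

Wegner \cite{Weg75} proved that nerves of convex sets in $\mathbb{R}^d$ are $d$-collapsible, and that $L(K)\leq C(K)$. A \emph{missing face} of $K$ is a minimal subset of $V$ that is not a face. The largest dimension $h(K)$ of a missing face is at most $L(K)$, so Wegner's results contain Helly's theorem.

To allow $t$ exceptional sets in a Helly-type statement, one replaces $K$ by its \emph{$t$-tolerance complex}
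\[
\tol{K}{t}=\{\sigma\subset V:\ \sigma\setminus T\in K \text{ for some $T$ with } |T|\leq t\}.
\]
The effect on $h(K)$ is governed by the \emph{Erd\H{o}s--Gallai number} $\eta(r,s)$. This is the largest number of non-isolated vertices in an $r$-uniform hypergraph whose covering number is $s$ and drops when any edge is deleted. Erd\H{o}s and Gallai \cite{EG61} showed that $\eta(2,s)=2s$, and Tuza \cite{Tuz85} determined $\eta(r,s)$ up to a constant factor. K\'ezdy and Lehel \cite{KeL} proved that $\eta(3,s)=(1+o(1))s^2/2$.

\begin{theorem}[Montejano and Oliveros \cite{MO11}]\label{thm:MO}
If $h(K)\leq d$, then $h(\tol{K}{t})\leq\eta(d+1,t+1)-1$.
\end{theorem}

Kim and Lew \cite{KL} proposed that the two stronger invariants obey the same bound.

\begin{conjecture}[Kim and Lew]\label{conj:leray}
If $L(K)\leq d$, then $L(\tol{K}{t})\leq \eta(d+1,t+1)-1$.
\end{conjecture}

\begin{conjecture}[Kim and Lew]\label{conj:coll}
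If $C(K)\leq d$, then $C(\tol{K}{t})\leq \eta(d+1,t+1)-1$.
\end{conjecture}

They bounded $L(\tol{K}{t})$ for $d$-collapsible $K$. Their result is sharp for $d=1$ and for $(d,t)=(2,1)$. In general their bound is $O(d^{t+1})$ for fixed $t$, but for fixed $d\geq2$ it is exponential in $t$, whereas $\eta(d+1,t+1)$ has order $t^d$. Selvaraja \cite{Sel} recently proved the conjectures for several classes of complexes. In particular, he proved Conjecture \ref{conj:coll} for $d=1$ when $t\leq3$, and for nerves of intervals. To our knowledge, for $d\geq 2$ no bound on $C(\tol{K}{t})$ in terms of $d$ and $t$ was known.

For $d,t\geq1$, put
\[
\mu(d,t)=\max_{1\leq k\leq d}\,(d+1-k)\binom{k+t}{t}\ \geq\ \binom{t+d}{d}.
\]
The standard construction of large critical hypergraphs (see \cite{GLT82,Tuz85}) can be realized by a $d$-collapsible complex $K$, as we check in Lemma \ref{lemma:example}. It gives
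\begin{equation}\label{eq:lower}
\mu(d,t)\leq L(\tol{K}{t})\leq C(\tol{K}{t})
\qquad\text{and}\qquad
\mu(d,t)<\eta(d+1,t+1).
\end{equation}
Our first main result says that this example is asymptotically extremal in every range of the parameters.

\begin{theorem}\label{thm:leray}
For every $\varepsilon>0$ there is $n_0$ such that the following holds. If $d\geq2$, $t\geq1$, $d+t\geq n_0$ and $K$ is $d$-Leray, then
\[
L(\tol{K}{t})\leq(1+\varepsilon)\,\mu(d,t)<(1+\varepsilon)\,\eta(d+1,t+1).
\]
\end{theorem}

The case $d=1$ is covered by \cite{KL}, as $1$-Leray complexes are $1$-collapsible. The Stanley--Reisner ideal of $\tol{K}{t}$ is the $(t+1)$-st squarefree symbolic power of that of $K$ \cite{Sel}. Thus Theorem \ref{thm:leray} also determines asymptotically the largest regularity of such a power of an ideal of given regularity.

Our second main result concerns collapsibility.

\begin{theorem}\label{thm:coll}
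Let $d\geq2$, $t\geq1$, and let $K$ be $d$-collapsible. Then
$C(\tol{K}{t})\leq 4(d+1)^3\binom{t+d}{d}$.
Moreover, for every $\varepsilon>0$ there is $t_0$ such that, if $t\geq\max\{t_0,d^4\}$, then
\[
C(\tol{K}{t})\leq(1+\varepsilon)\binom{t+d}{d}<(1+\varepsilon)\,\eta(d+1,t+1).
\]
\end{theorem}

For fixed $d\geq2$, the proofs show that the largest Leray number and the largest collapsibility number are both
\[
\frac{t^d}{d!}+O\!\left(t^{\,d-1+2/(d+1)}\right).
\]
For $d=1$ we obtain the exact bound.

\begin{theorem}\label{thm:d1}
If $K$ is $1$-collapsible, then $\tol{K}{t}$ is $(2t+1)$-collapsible for every $t\geq0$. That is, Conjecture \ref{conj:coll} holds for $d=1$.
\end{theorem}

We do not remove the factor $1+\varepsilon$, so for $d\geq2$ the exact conjectures are not settled here.

We bound both invariants by the cost of a search for a set outside $\tol{K}{t}$. A Hilbert function argument shows that it is cheap to reach a set outside $\tol{K}{t-k}$, for a small $k$. The remaining steps give the main term. For large $t$ we count them using Rado's theorem. For large $d$ we show that an intersection of links is, algebraically, a retract of a product of objects of small regularity, one for each point of a configuration in $\PP^t$.

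Several ingredients are borrowed. The filtration of $\tol{K}{t}$ along a collapsing sequence of $K$ comes from \cite{KL}. The inequality for pointwise products underlies results of Kalai and Meshulam \cite{KM06} and Herzog \cite{Her07}. Generic linear forms were brought into the study of set pairs by Lov\'asz \cite{Lov77}, and set pairs were applied to $\eta$ in \cite{Tuz85,KeL}. Separators of points are a standard tool; see \cite{GKR93}.

\subsection{Organization}
Section \ref{sec:background} contains background, and Section \ref{sec:algebra} the algebraic results that we need. Section \ref{sec:search} describes the search. Theorems \ref{thm:leray}, \ref{thm:coll} and \ref{thm:d1} are proved in Sections \ref{sec:leray}, \ref{sec:coll} and \ref{sec:d1}. Section \ref{sec:colorful} gives an application to colorful Helly theorems.

\section{Background}\label{sec:background}

\subsection{Simplicial complexes}

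Elements of $V$ need not be vertices of $K$. We write $\sigma+v$ and $\sigma-v$ for adding and removing an element, and $[A,B]=\{\sigma: A\subset\sigma\subset B\}$. The link of $A$ is $\lk(K,A)=\{\sigma\subset V\setminus A:\sigma\cup A\in K\}$. Links and induced subcomplexes of $d$-Leray complexes are $d$-Leray \cite{KM06}. Leray numbers are unchanged by field extensions, so we take $\F$ algebraically closed.

Let $K$ be non-void. A \emph{cover} of $\sigma\subset V$ is a set $T\subset V$ with $\sigma\setminus T\in K$. Equivalently, $T$ meets every missing face contained in $\sigma$. Let $\tau(\sigma)$ be the least size of a cover of $\sigma$. Then $\sigma\in\tol{K}{t}$ if and only if $\tau(\sigma)\leq t$.

\subsection{Collapsibility}

An ordered partition $\cF_1,\dots,\cF_m$ of a family of sets is \emph{monotone} if $\sigma\in\cF_i$, $\sigma'\in\cF_j$ and $\sigma\subset\sigma'$ imply $j\leq i$. Monotonicity is preserved if we restrict to a subfamily, or replace each part by a monotone partition of it. A \emph{$b$-partition} is a monotone partition into intervals $[A,B]$ with $|A|\leq b$.

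An elementary collapse removes an interval that is closed upwards in the current complex. Hence $K$ is $d$-collapsible if and only if it has a $d$-partition. By restriction, links and induced subcomplexes of $d$-collapsible complexes are $d$-collapsible.

\begin{lemma}\label{lemma:example}
For all $d,t\geq1$ there is a $d$-collapsible complex $K$ satisfying \eqref{eq:lower}.
\end{lemma}
\begin{proof}
Let $k$ attain the maximum defining $\mu(d,t)$. Take a set $Z$ of size $k+t$ and, for each $k$-subset $B\subset Z$, a set $Y_B$ of $d+1-k$ new elements. Let $V$ be the union of these sets, so $|V|=\mu(d,t)+k+t$. Let the missing faces of $K$ be the $(k+1)$-subsets of $Z$ and the sets $B\cup Y_B$.

Partition $K$ according to $\sigma\cap Z$, larger sets first. Split the part of a $k$-set $B$ according to the first element of $Y_B$ absent from $\sigma$, later elements first. This is a $d$-partition.

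A cover of $V$ of size $t$ would be of the form $Z\setminus B$, but this set misses $B\cup Y_B$. On the other hand, $(Z\setminus B)+v$ is a cover for every $v\in B\cup Y_B$. So $\tol{K}{t}$ is the boundary of the simplex on $V$. Its Leray number is $|V|-1$, and $|V|\leq\eta(d+1,t+1)$ by Theorem \ref{thm:MO}.
\end{proof}

\subsection{Regularity}

A \emph{diagram} $M$ on a finite set $Y$ consists of vector spaces $M(\sigma)$, for $\sigma\subset Y$, and compatible maps $M(\sigma)\to M(\sigma')$ for $\sigma\subset\sigma'$. Finite-dimensional diagrams are the squarefree modules of Yanagawa \cite{Yan00}. If $\cF\subset 2^Y$ is closed upwards or downwards, then $\F[\cF]$ is the diagram equal to $\F$ on $\cF$ and to $0$ elsewhere, with identity maps within $\cF$. The indecomposable projective diagrams are $P_A=\F[\{\sigma:\sigma\supset A\}]$.

Let $M$ be a bounded complex of diagrams and $B\subset Y$. Form the total complex of the cube $(M(\sigma))_{\sigma\subset B}$, with $M(\sigma)$ shifted up by $|B\setminus\sigma|$, and let $\Tor_i(M)_B$ be its $i$-th homology. The \emph{regularity} of $M$ is
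\[
\reg M=\max\{|B|-i:\ \Tor_i(M)_B\neq0\},
\]
where $\max\varnothing=-\infty$. We use the following standard facts.
\begin{itemize}
\item Regularity is invariant under quasi-isomorphism and does not increase when passing to a retract. The regularity of a finitely filtered complex is at most the largest regularity of the successive quotients. The diagram $P_A$, placed in degree $i$, has regularity $|A|-i$.
\item If $M$ is finite-dimensional, it has a minimal projective resolution, in which $P_A$ occurs $\dim\Tor_i(M)_A$ times in degree $i$.
\item For a non-void complex $X$ on $Y$, the cube of $\F[X]$ over $B$ is the augmented cochain complex of $X[B]$. This gives Hochster's formula $\reg\F[X]=L(X)$. Since $\F[X]=P_\varnothing/\F[2^Y\setminus X]$, we get
\begin{equation}\label{eq:hochster}
\reg\F[2^Y\setminus X]\leq L(X)+1,\qquad L(X)\leq\max\{0,\ \reg\F[2^Y\setminus X]-1\}.
\end{equation}
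\end{itemize}
The pointwise product $(M\otimes M')(\sigma)=M(\sigma)\otimes M'(\sigma)$ is exact, and $P_A\otimes P_B=P_{A\cup B}$. Multiplying minimal resolutions, we obtain for finite-dimensional $M$ and $M'$
\begin{equation}\label{eq:product}
\reg(M\otimes M')\leq\reg M+\reg M'.
\end{equation}

\subsection{Transversals and set pairs}

\begin{theorem}[Rado \cite{Rad42}]\label{thm:rado}
Let $\cB_1,\dots,\cB_n$ be finite sets of vectors. Suppose that the union of any $m$ of them has rank at least $m$, for all $m$. Then there are linearly independent vectors $b_i\in\cB_i$.
\end{theorem}

\begin{theorem}[Frankl \cite{Fra82}, Kalai \cite{Kal84}]\label{thm:skew}
Let $B_1,\dots,B_n$ be sets of size at most $m$, and $T_1,\dots,T_n$ sets of size at most $s$. If $B_j\cap T_j=\varnothing$ for all $j$, and $B_i\cap T_j\neq\varnothing$ for $i<j$, then $n\leq\binom{m+s}{s}$.
\end{theorem}

\section{Some algebraic preliminaries}\label{sec:algebra}

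In this section and the next two, $d,t\geq1$ and $K$ is a non-void $d$-Leray complex on $V$. In particular, its missing faces have size at most $d+1$.

For $s\geq0$, choose generic linear forms $\ell_v$, $v\in V$, in $\cA=\F[\theta_0,\dots,\theta_s]$. Any $s+1$ of them are independent, so each $s$-set $T$ determines a point $p_T\in\PP^s$ at which exactly the forms indexed by $T$ vanish. Put $\ell_e=\prod_{v\in e}\ell_v$. Let $\fa(\sigma)$ be the ideal generated by the $\ell_e$, where $e\subset\sigma$ is a missing face, and let
\[
H_s(\sigma)=\dim\,(\cA/\fa(\sigma))_{d+1}.
\]
A point is a zero of $\fa(\sigma)$ if and only if the forms vanishing at it are indexed by a cover of $\sigma$. These forms are part of a local coordinate system, so $\fa(\sigma)$ defines a reduced subscheme of $\PP^s$.

\begin{lemma}\label{lemma:generic}
\begin{enumerate}
\item[(a)] $H_s(\sigma)$ is the value at $d+1$ of the Hilbert polynomial of $\cA/\fa(\sigma)$.
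\item[(b)] Let $T\cap D=\varnothing$, $\tau(D)\geq q\geq1$ and $|T|+q\leq s+1$. Then the image of $\fa(D)_{d+1}$ in $\cA/(\ell_v:v\in T)$ has dimension at least $\binom{q+d}{d+1}$.
\item[(c)] If $\tau(\sigma)\leq s+1$, then $H_s(\sigma)\leq(s+1-\tau(\sigma))\binom{s+d}{d}$.
\end{enumerate}
\end{lemma}
\begin{proof}
The Stanley--Reisner ring of $K[\sigma]$ has regularity at most $d$. The ring $\cA/\fa(\sigma)$ is a quotient of it by generic linear forms, or a polynomial ring over it. Neither operation increases regularity, and the Hilbert function and polynomial agree in degrees above the regularity \cite[Chapter 4]{Eis05}. This proves (a).

The condition in (b) is open among the choices for which the forms indexed by $T$ are independent, so it suffices to find one choice satisfying it. Let these forms be the last $|T|$ variables, and let the forms indexed by $D$ be generic in the first $q$ variables. Since $\tau(D)\geq q$, the ideal $\fa(D)$ has no zeros in $\PP^{q-1}$. By (a), it contains all $\binom{q+d}{d+1}$ monomials of degree $d+1$ in these variables.

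By (b) with $T=\varnothing$, we have $H_s(\sigma)\leq\binom{s+1+d}{d+1}-\binom{\tau(\sigma)+d}{d+1}=\sum_{j=\tau(\sigma)}^{s}\binom{j+d}{d}$. This gives (c).
\end{proof}

Let $\cZ(U)$ be the set of covers of $U$ of size $\tau(U)$. Call $w\notin T$ a \emph{direction} of $T\in\cZ(U)$ if $T+w$ contains another member of $\cZ(U)$. The next lemma says that if there are many minimum covers, then some of them are close together.

\begin{lemma}\label{lemma:sparse}
Let $\tau(U)=s$. Then $|\cZ(U)|\leq\binom{s+d}{d}$. Suppose in addition that $d\geq4$, that every $(s+1)$-set contains at most $\sqrt d/2$ members of $\cZ(U)$, and that every member has at most $d+\sqrt d/2$ directions. Then
\[
|\cZ(U)|\leq\frac{2}{\sqrt d}\binom{s+1+d}{d}.
\]
\end{lemma}
\begin{proof}
In $\PP^s$, the zeros of $\fa(U)$ are the points $p_T$ with $T\in\cZ(U)$. So the first bound follows from Lemma \ref{lemma:generic}(a),(c).

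In $\PP^{s+1}$, the zero set consists of one line for each $T\in\cZ(U)$, and possibly some isolated points. For an $(s+1)$-set $X$, let $c(X)$ be the number of members of $\cZ(U)$ contained in $X$. The lines meet only at the points $p_X$, and at $p_X$ they are $c(X)$ coordinate axes. Hence the Hilbert polynomial of their union is $|\cZ(U)|(m+1)-\sum_{c(X)\geq2}(c(X)-1)$. By Lemma \ref{lemma:generic}(a),
\[
H_{s+1}(U)\geq\sum_{T\in\cZ(U)}\Big(d+2-\sum_{w}\Big(1-\frac1{c(T+w)}\Big)\Big),
\]
where $w$ runs over the directions of $T$. With $b=\sqrt d/2$, each summand is at least $d+2-(d+b)(1-1/b)\geq\sqrt d$. Now apply Lemma \ref{lemma:generic}(c).
\end{proof}

Let $J$ be a finite non-empty subset of $\PP^t$. The \emph{separator degree} $\kappa_p$ of $p\in J$ is the least degree of a form that vanishes on $J-p$ but not at $p$.

\begin{lemma}\label{lemma:separators}
We have $\sum_{p\in J}\binom{\kappa_p+t}{t}^{-1}\leq1$. Consequently, $\sum_{p\in J}(d+1-\kappa_p)\leq\mu(d,t)$.
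\end{lemma}
\begin{proof}
We first recall that if $f$ is the Hilbert function of a graded quotient of $\F[\theta_0,\dots,\theta_t]$, then $f(k)/\binom{k+t}{t}$ is non-increasing. Indeed, we may pass to an initial ideal. Count the pairs $(\theta^a,\theta^a\theta_i)$ of standard monomials of degrees $k$ and $k+1$, with weight $a_i+1$. This gives $(k+1)f(k+1)\leq(k+t+1)f(k)$, as claimed.

Let $f_k$ be the Hilbert function of $\{p\in J:\kappa_p\geq k\}$, and let $n_k$ be the number of points with $\kappa_p=k$. Then $f_k(k)=n_k+f_{k+1}(k)$. Therefore
\[
\frac{f_k(k)}{\binom{k+t}{t}}\geq\frac{n_k}{\binom{k+t}{t}}+\frac{f_{k+1}(k+1)}{\binom{k+1+t}{t}}.
\]
Summing over $k$ and using $f_0(0)=1$ gives the first inequality. The second follows because $(d+1-k)\binom{k+t}{t}\leq\mu(d,t)$ for every $k\geq0$.
\end{proof}

\begin{proposition}\label{prop:last}
If $\tau(U)=t$, then $\lk(\tol{K}{t},U)$ is $(\mu(d,t)-1)$-Leray.
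\end{proposition}
\begin{proof}
Let $Y=V\setminus U$ and $X=\lk(\tol{K}{t},U)$. A cover of $U\cup\rho$ of size at most $t$ is also a cover of $U$, and so belongs to $\cZ(U)$. Thus $X$ is the union of the $d$-Leray complexes
\[
X_T=\lk(K,U\setminus T)[Y],\qquad T\in\cZ(U).
\]
Fix a non-empty $J\subset\cZ(U)$, and put $X_J=\bigcap_{T\in J}X_T$. We identify $T$ with $p_T\in\PP^t$, and let $\kappa_T$ be its separator degree in $J$.

\medskip\noindent\textbf{Claim.} \emph{For each $T\in J$ there is a finite-dimensional complex $Q_T$ of diagrams on $Y$, with $\reg Q_T\leq d-\kappa_T$, such that the natural surjection $\F[X_T]\to\F[X_J]$ factors through $Q_T$.}
\medskip

If $\kappa_T=0$, take $Q_T=\F[X_T]$. Otherwise, let $m=\kappa_T-1$, and fix homogeneous coordinates for the points. Every form of degree $m$ that vanishes on $J-T$ vanishes at $T$. So there are scalars $\lambda_S$, $S\in J$, with $\lambda_T=1$ and
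\begin{equation}\label{eq:relation}
\sum_{S\in J}\lambda_S\,g(p_S)=0\qquad\text{for all forms $g$ of degree $m$.}
\end{equation}

Consider the minimal multigraded free resolution of the Stanley--Reisner ring of $K$. A basis element $f$ in homological degree $i$ has a squarefree multidegree $A_f$, with $|A_f|\leq d+i$. For $\rho\subset Y$, the basis elements with $A_f\subset U\cup\rho$ span a resolution of the Stanley--Reisner ring of $K[U\cup\rho]$. In it, substitute $x_u=\ell_u$ for $u\in U$ and $x_y=1$ for $y\in Y$. We obtain a complex $\mathcal{R}(\rho)$ of sheaves on $\PP^t$, with a summand $\cO(-|A_f\cap U|)$ for each such $f$. These complexes increase with $\rho$.

We check that $\mathcal R(\rho)$ resolves the structure sheaf of the reduced finite set $Z(\rho)=\{p_S:\rho\in X_S\}$. Take a point of $\PP^t$, and let $S\subset U$ index the forms $\ell_u$, $u\in U$, that vanish there. These are part of a regular system of parameters, and all other variables become units. After rescaling the basis, the stalk of $\mathcal R(\rho)$ is obtained by setting the variables outside $S$ to $1$ and making a flat base change. It therefore resolves the quotient of the local ring by the ideal generated by the $\ell_{e\cap S}$, for missing faces $e\subset U\cup\rho$. If $S$ is not a cover of $U\cup\rho$, this is the unit ideal. If it is, then $S$ is a minimum cover, of size $t$, and every element of $S$ is the intersection of $S$ with some such $e$. So we get the maximal ideal, as required.

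Let $\Gamma(\rho)$ be the complex of global sections of $\mathcal R(\rho)(m)$. Its term in degree $0$ is the space of forms of degree $m$. The global sections of $\cO_{Z(\rho)}(m)$ form the diagram $E=\bigoplus_{S\in\cZ(U)}\F[X_S]$. Let $Q_T$ be the mapping cone of the evaluation map $\Gamma\to E$. By \eqref{eq:relation}, the map $E\to\F[X_J]$ with coefficients $\lambda_S$ vanishes on the image of $\Gamma$, and so extends to $Q_T$. As $\lambda_T=1$, the composition $\F[X_T]\to Q_T\to\F[X_J]$ is the natural surjection.

To bound $\reg Q_T$, let $\check C(\rho)$ be the total \v{C}ech complex of $\mathcal R(\rho)(m)$ for the standard affine cover. Both $\check C(\rho)$ and $E(\rho)$ map quasi-isomorphically, and naturally in $\rho$, to the \v{C}ech complex of $\cO_{Z(\rho)}(m)$. Hence $Q_T$ is quasi-isomorphic to $\check C/\Gamma$. Filter $\check C/\Gamma$ by the homological degree $i$ of the basis elements, and write $a=|A_f\cap U|$. The element $f$ contributes $P_{A_f\cap Y}$, tensored with the \v{C}ech complex of $\cO(m-a)$ modulo its global sections. The only cohomology of the latter is $H^t$, which is non-zero only if $a\geq m+t+1$. So the contribution of $f$ is either acyclic or has regularity
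\[
|A_f\cap Y|-(i-t)\leq d+t-a\leq d-m-1=d-\kappa_T .
\]
This proves the claim.

Now multiply the factorizations pointwise over all $T\in J$. The composition
\[
\F[X_J]=\bigotimes_{T\in J}\F[X_T]\longrightarrow\bigotimes_{T\in J}Q_T\longrightarrow\bigotimes_{T\in J}\F[X_J]=\F[X_J]
\]
is the identity. So $\F[X_J]$ is a retract of $\bigotimes_T Q_T$, and \eqref{eq:product} gives $\reg\F[X_J]\leq\sum_{T\in J}(d-\kappa_T)$. Finally, the Mayer--Vietoris sequence
\[
0\to\F[X]\to\bigoplus_{|J|=1}\F[X_J]\to\bigoplus_{|J|=2}\F[X_J]\to\cdots
\]
is exact. By Lemma \ref{lemma:separators},
\[
L(X)\leq\max_J\big(\reg\F[X_J]+|J|-1\big)\leq\max_J\sum_{T\in J}(d+1-\kappa_T)-1\leq\mu(d,t)-1.\qedhere
\]
\end{proof}

\section{Searching for a non-face}\label{sec:search}

Put $N=\binom{t+d}{d}$ and $\cG=2^V\setminus\tol{K}{t}$. A \emph{position} is a pair $(U,W)$ with $U\subset W\subset V$. Its \emph{deficiency} is $\delta(U)=t+1-\tau(U)$, so $U\in\cG$ if and only if $\delta(U)\leq0$. We will measure in two ways the complexity of the family
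\[
\cG_{U,W}=\{\rho\subset W\setminus U:\ U\cup\rho\in\cG\}.
\]
The following definition records what the two measures have in common. Let $R\geq1$. A function $\Phi$ from positions to $\mathbb Z\cup\{-\infty\}$ is \emph{$R$-admissible} if it satisfies:
\begin{itemize}
\item[(A0)] $\Phi(U,W)=-\infty$ if $W\notin\cG$, and $\Phi(U,W)\leq0$ if $U\in\cG$.
\item[(A1)] For $y\in W\setminus U$, we have $\Phi(U,W)\leq\max\{\Phi(U+y,W)+1,\ \Phi(U,W-y)\}$.
\item[(A2)] If $W\in\cG$ and $|T|\leq t$, there are a position $(U',W')$ with $U\subset U'\subset W'\subset W$ and a missing face $e\subset U'\setminus T$ of $K$ such that $\Phi(U,W)\leq R+\Phi(U',W')$.
\end{itemize}
We regard (A1) and (A2) as moves whose outcomes we do not control. A \emph{query} of $y$ leads to $(U+y,W)$ at cost $1$, or to $(U,W-y)$ at cost $0$, whichever attains the maximum. A \emph{request} for $T$ returns $e$ and leads to $(U',W')$ at cost $R$. Each move lowers $\Phi$ by at most its cost. To bound $\Phi$ we may start at a position with $\Phi>-\infty$. Then $W\in\cG$ at every later position, and requests are always possible.

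In this section $\Phi$ is $R$-admissible, the linear forms are in $t+1$ variables, and $H=H_t$.

\subsection{Reducing the deficiency}

\begin{lemma}\label{lemma:batch}
Let $a,q\geq1$ and $a(q-1)<\delta(U)$. Using at most $\sum_{j=0}^{q-1}\lceil(d+1)/a\rceil^{j}$ requests, we can lower $H(U)$ by at least $\binom{q+d}{d+1}$.
\end{lemma}
\begin{proof}
We define a procedure with input $(T',j)$. It requests $T'$ and receives a missing face $e$. If $j>1$, it then splits $e$ into at most $\lceil(d+1)/a\rceil$ blocks of size at most $a$, and calls itself on $(T'\cup X,j-1)$ for each block $X$.

Let $D$ be the union of all the missing faces received. Then $D\cap T'=\varnothing$, and $\tau(D)\geq j$ by induction. Indeed, a cover of $D$ contains an element of some block $X$, and it needs $j-1$ further elements for the missing faces received in the call for $X$.

Run the procedure on $(T,q)$, where $T$ is a minimum cover of $U$. Every requested set has size at most $\tau(U)+a(q-1)\leq t$, and $|T|+q\leq t+1$. We have $\fa(U)\subset(\ell_v:v\in T)$, while the new ideal contains $\fa(D)$. So the lemma follows from Lemma \ref{lemma:generic}(b).
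\end{proof}

\begin{proposition}\label{prop:reduce}
Let $d\geq2$, and start at any position.
\begin{enumerate}
\item[(a)] For every $q_0\geq1$, we can reach deficiency at most $(q_0-1)(d+1)$ at cost at most
\[
R(d+1)^2(2q_0+1)\,N\Big/\binom{q_0+d}{d}.
\]
\item[(b)] If $R\leq(d+1)^2$ and $d$ is large, we can reach deficiency $O(\log^2d)$ at cost $O(N/d)$. The implied constants are absolute.
\end{enumerate}
\end{proposition}
\begin{proof}
(a) As long as $q=\lceil\delta(U)/(d+1)\rceil$ is at least $q_0$, apply Lemma \ref{lemma:batch} with this $q$ and $a=d+1$. The application costs at most $qR$ and lowers $H$ by at least $\frac{q}{d+1}\binom{q+d}{d}$. So each unit of decrease costs at most $R(d+1)/\binom{q+d}{d}$.

By Lemma \ref{lemma:generic}(c), the application starts with $H\leq q(d+1)N$. Hence the decrease from $h$ to $h-1$ takes place with $q\geq\max\{q_0,\lceil h/((d+1)N)\rceil\}$. The total cost is therefore at most
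\[
R(d+1)^2N\bigg(\frac{q_0}{\binom{q_0+d}{d}}+\sum_{q>q_0}\frac1{\binom{q+d}{d}}\bigg).
\]
The last sum telescopes to $(q_0+1)/\big((d-1)\binom{q_0+d}{d}\big)$.

(b) Apply (a) with $q_0=7$, at cost $O(N/d^3)$. Unless $U\in\cG$, we now have $H\leq6(d+1)N$. Let $q=\lceil4\log_2(d+1)\rceil+2$ and $a=4q$, so that $a\leq(d+1)/2$ for large $d$. Apply Lemma \ref{lemma:batch} as long as $\delta(U)>a(q-1)$. Each application uses at most $2\big(\frac{d+1}{2q}\big)^{q-1}$ requests, and lowers $H$ by at least $\binom{q+d}{q-1}\geq\big(\frac{d+1}{q}\big)^{q-1}$. So each unit of decrease costs at most $2^{2-q}R\leq(d+1)^{-2}$, for a total of at most $6N/(d+1)$.
\end{proof}

\subsection{Completing the search}

\begin{proposition}\label{prop:hall}
If $\delta(U_0)=k+1$ with $k\geq0$, then for every $W\supset U_0$,
\[
\Phi(U_0,W)\leq N\left(1+(R+d+1)\binom{k+2}{2}\frac{d}{t+d}\right).
\]
\end{proposition}
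\begin{proof}
At the current position $(U,W)$, we keep a hypergraph $\cH$ whose edges are missing faces contained in $U$. Initially it consists of all missing faces in $U_0$. An edge $e$ added later is \emph{heavy} if $|e\cap U_0|\leq d-1$. Otherwise it is \emph{light}, and has the form $B+y$ with $B\subset U_0$, $|B|=d$ and $y\notin U_0$. Let $P$ be the set of elements outside $U_0$ that lie in a light edge and in no heavy edge.

If $\cH$ has no cover of size at most $t$, then $U\in\cG$ and we stop. Otherwise, among these covers choose $T$ with $|T\cap P|$ as small as possible, and perform the first step that applies:
\begin{enumerate}
\item If $U\setminus T$ contains a missing face, add it to $\cH$, at no cost.
\item If there is $y\in W\setminus U$ such that $(U+y)\setminus T$ contains a missing face $e$, query $y$. If $y$ enters $U$, add $e$ to $\cH$.
\item Request $T$, and add the returned face $e$ to $\cH$.
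\end{enumerate}
Each step enlarges $\cH$ or shrinks $W$, so the process ends. In step 3 the face $e$ has at least two elements outside the old set $U$, so it is heavy. Let $h$ be the final number of heavy edges. A step of positive cost that adds a light edge costs $1$ and puts a new element into $P$. At the end, this element is either in $P$ or in a heavy edge. Thus the total cost is at most
\begin{equation}\label{eq:cost}
|P|+(R+d+1)h.
\end{equation}

\emph{We show that $|P|\leq N$.} We maintain light edges $B_z+z\in\cH$, for $z\in P$, such that the forms $\ell_{B_z}$ are linearly independent. This suffices, since $\dim\cA_d=N$.

Only a step that adds a light edge $B+y$ with $y$ entering $P$ needs attention. Let $T$ be the cover chosen at this step, and let $\cH$ and $P$ refer to the moment before it. Put $T_0=T\cap U_0$, $Y=T\cap P$ and $\bar\cA=\cA/(\ell_v:v\in T_0)$. For $z\in P\setminus T$, the set $B_z$ meets $T_0$, so $\ell_{B_z}=0$ in $\bar\cA$. We keep these sets $B_z$. It is then enough to choose sets for the elements of $Y+y$ whose forms are independent in $\bar\cA$.

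For $z\in Y$, let $\cB_z$ consist of the sets $B'$ with $B'+z\in\cH$ and $B'\cap T_0=\varnothing$. Let $\cB_y=\{B\}$. The form $\ell_B$ is non-zero in $\bar\cA$, as $B\cap T=\varnothing$. By Theorem \ref{thm:rado}, it suffices to show the following: if $Y'\subset Y$ has size $m\geq1$, then the forms of $\cB=\bigcup_{z\in Y'}\cB_z$ have rank at least $m+1$ in $\bar\cA$.

No set $X\subset U_0$ of size at most $m$ meets all members of $\cB$. Otherwise $(T\setminus Y')\cup X$ would be a cover of $\cH$ of size at most $t$ with fewer elements in $P$. So we can choose successively $B'_j\in\cB$ and $v_j\in B'_j$, for $j=1,\dots,m+1$, with $B'_j$ avoiding $v_1,\dots,v_{j-1}$. Work modulo the at most $t$ linear forms indexed by $T_0\cup\{v_1,\dots,v_{j-1}\}$. There $\ell_{B'_j}$ is non-zero, while $\ell_{B'_i}=0$ for $i<j$. Hence these $m+1$ forms are independent in $\bar\cA$.

\emph{Next we bound $h$.} Let $e_1,\dots,e_h$ be the heavy edges in order, and let $T_j$ be the cover chosen when $e_j$ was added. Then $T_j$ avoids $e_j$ and meets $e_i$ for $i<j$. Also $|T_j\setminus U_0|\leq k$, because $T_j\cap U_0$ is a cover of $U_0$ and $\tau(U_0)=t-k$.

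Let $\Theta$ be the span of $\theta_0,\dots,\theta_k$. Choose new linear forms $\ell'_v$, generic in $\cA_1$ for $v\in U_0$ and generic in $\Theta$ for $v\notin U_0$, and one more generic form $\ell'\in\Theta$. Any $t+1$ or fewer of these forms, at most $k+1$ of which were chosen in $\Theta$, are independent. Put
\[
g_j=(\ell')^{d+1-|e_j|}\prod_{v\in e_j}\ell'_v .
\]
Modulo the forms indexed by $T_j$, we have $g_j\neq0$ and $g_i=0$ for $i<j$. So the $g_j$ are independent. Each has at least two factors in $\Theta$, since $e_j$ is heavy. Therefore
\[
h\leq\dim(\Theta^2\cA_{d-1})\leq\binom{k+2}{2}\binom{t+d-1}{d-1}=\binom{k+2}{2}\frac{dN}{t+d}.
\]
Together with \eqref{eq:cost} and (A0), this completes the proof.
\end{proof}

\begin{corollary}\label{cor:fixed}
For fixed $d\geq2$ and $R$, every $R$-admissible function satisfies
$\Phi\leq N+O\big(t^{\,d-1+2/(d+1)}\big)$.
\end{corollary}
\begin{proof}
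Apply Proposition \ref{prop:reduce}(a) with $q_0=\lceil t^{1/(d+1)}\rceil$, at cost $O(N/q_0^{d-1})$. Then either $U\in\cG$, or Proposition \ref{prop:hall} applies with $k=O(q_0)$ and gives $N+O(Nq_0^2/t)$.
\end{proof}

\section{Proof of Theorem \ref{thm:leray}}\label{sec:leray}

Let $\Phi_L(U,W)=\reg\F[\cG_{U,W}]$. By \eqref{eq:hochster}, $L(\tol{K}{t})\leq\max\{0,\Phi_L(\varnothing,V)\}$.

\begin{lemma}\label{lemma:leray_admissible}
The function $\Phi_L$ is $(d+1)$-admissible. Moreover, the cost of a request at $(U,W)$ that returns $e$ can be taken to be $d+1-|e\cap U|$.
\end{lemma}
\begin{proof}
(A0) is clear. For (A1), let $B\subset W\setminus U$. If $y\notin B$, the cubes of $\F[\cG_{U,W}]$ and $\F[\cG_{U,W-y}]$ over $B$ coincide. If $y\in B$, the first cube is the mapping cone of a map from the cube of $\F[\cG_{U,W-y}]$ to that of $\F[\cG_{U+y,W}]$, both taken over $B-y$. The long exact sequence gives (A1).

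For (A2), take the minimal resolution of the diagram of non-faces of $K[W\setminus T]$. If $P_A$ occurs in degree $i$, then $A$ is a non-face, and $|A|\leq d+1+i$ by \eqref{eq:hochster}. Replacing each $P_A$ by $P_{A\setminus U}$, we get a resolution $F$, on $W\setminus U$, of the diagram of the family $\{\rho:(U\cup\rho)\setminus T\notin K\}$. This family contains $\cG_{U,W}$, so $\F[\cG_{U,W}]$ is quasi-isomorphic to $\F[\cG_{U,W}]\otimes F$.

Filter this product by the degree in $F$. The summand coming from $P_A$ in degree $i$ has regularity
\[
|A\setminus U|-i+\Phi_L(U\cup A,W)\leq d+1-|A\cap U|+\Phi_L(U\cup A,W).
\]
Take a summand of largest regularity. Let $(U',W')=(U\cup A,W)$, and let $e$ be any missing face in $A$.
\end{proof}

\begin{lemma}\label{lemma:level}
Let $d\geq4$ and $\tau(U)=s\leq t-1$. For $\Phi_L$, we can reach a position with $\tau\geq s+1$ at cost $O(\mu(d,t)\log d/\sqrt d)$, with an absolute implied constant.
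\end{lemma}
\begin{proof}
Let $U_0$ be the initial set. As long as $\tau(U)=s$, make the first of the following requests that is possible:
\begin{enumerate}
\item an $(s+1)$-set containing more than $\sqrt d/2$ members of $\cZ(U)$;
\item a member of $\cZ(U)$ with more than $d+\sqrt d/2$ directions;
\item any member of $\cZ(U)$.
\end{enumerate}
The set of covers of $U$ of size $s$ can only shrink, and it loses every member that avoids the returned face $e$. So each request removes at least one member, and a request of the first kind removes more than $\sqrt d/2$. The same is true of a request for $T$ of the second kind. Indeed, $e$ avoids more than $\sqrt d/2-1$ directions $w$ of $T$. For each of them we lose a member of $\cZ(U)$ that lies in $T+w$ and contains $w$, and we also lose $T$.

By Lemma \ref{lemma:sparse}, there are at most $2N/\sqrt d$ requests before the first one of the third kind, and at most $2N/\sqrt d$ from then on.

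Let $e_j$ be the $j$-th returned face, and $B_j=e_j\cap U_0$. Let $T_j$ be a current member of $\cZ(U)$ contained in the $j$-th requested set. Then $T_j\subset U_0$, and $T_j$ avoids $B_j$ and meets $B_i$ for $i<j$. Put $\gamma=d/(d+t)$. By Theorem \ref{thm:skew}, for $m\leq d$ the number of indices with $|B_j|\leq m$ is at most $\binom{m+t}{t}\leq N\gamma^{d-m}$. By Lemma \ref{lemma:leray_admissible}, the total cost is at most
\[
\sum_j(d+1-|B_j|)=\sum_{m=0}^d|\{j:|B_j|\leq m\}|\leq N\sum_{i\geq0}\min\Big\{\frac4{\sqrt d},\gamma^i\Big\}
=O\Big(\frac{N}{1-\gamma}\cdot\frac{\log d}{\sqrt d}\Big).
\]

It remains to check that $N/(1-\gamma)=(1+d/t)N$ is $O(\mu(d,t))$. Let $j=\lceil d/(4t)\rceil$. Then
\[
\frac1N\binom{d+1-j+t}{t}=\prod_{i=0}^{j-2}\Big(1-\frac{t}{d-i+t}\Big)\geq1-(j-1)\frac{4t}{3d}\geq\frac23 .
\]
So $\mu(d,t)\geq\frac23jN\geq\frac23\max\{1,d/(4t)\}\,N$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:leray}]
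Suppose first that $d$ is large. Starting at $(\varnothing,V)$, use Proposition \ref{prop:reduce}(b) to reach deficiency $O(\log^2d)$ at cost $O(N/d)$. Then use Lemma \ref{lemma:level} $O(\log^2d)$ times to reach a position $(U,W)$ with $\tau(U)\geq t$. There $\Phi_L(U,W)\leq\mu(d,t)$, by (A0) if $\tau(U)>t$, and otherwise by \eqref{eq:hochster} and Proposition \ref{prop:last} applied to $K[W]$. Hence, uniformly in $t\geq1$,
\[
L(\tol{K}{t})\leq\Big(1+O\Big(\frac{\log^3d}{\sqrt d}\Big)\Big)\mu(d,t).
\]
This proves the theorem for $d\geq d_0(\varepsilon)$. For each of the finitely many remaining $d\geq2$, Corollary \ref{cor:fixed} gives $L(\tol{K}{t})\leq(1+\varepsilon)N\leq(1+\varepsilon)\mu(d,t)$ once $t$ is large. The comparison with $\eta$ is \eqref{eq:lower}.
\end{proof}

\section{Proof of Theorem \ref{thm:coll}}\label{sec:coll}

A collapsing sequence partitions the faces of a complex. For requests we need a partition of its non-faces, which we obtain by induction on the Leray number.

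\begin{lemma}\label{lemma:nonfaces}
Let $X$ be a $d$-collapsible and $m$-Leray complex on $Y$. Then $2^Y\setminus X$ has an $(m(d+1)+1)$-partition.
\end{lemma}
\begin{proof}
If $X$ is void, the single interval $[\varnothing,Y]$ will do. Assume it is not, and order $Y$ as $y_1,\dots,y_n$. Put $Y_j=\{y_1,\dots,y_j\}$. Partition the non-faces $\sigma$ according to the least $j$ with $\sigma\cap Y_j\notin X$, smaller $j$ first. This is monotone.

If $m=0$, all missing faces are singletons. Each non-empty part is then an interval $[\{y_j\},B]$, and we are done.

Let $m\geq1$. The $j$-th part consists of the sets $\sigma\ni y_j$ for which $\rho=\sigma\cap Y_{j-1}$ satisfies $\rho\in X$ and $\rho+y_j\notin X$. Refine it according to the interval $[A,B]$ that contains $\rho$ in a fixed $d$-partition of $X[Y_{j-1}]$. On the resulting part, the only remaining condition is that $\rho\setminus A$ is a non-face of
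\[
X'=\lk(X,A+y_j)[B\setminus A],
\]
and the elements after $y_j$ are unrestricted.

The complex $X'$ is $d$-collapsible, possibly void. If it is not void, it is also $(m-1)$-Leray. To see this, let $\varnothing\neq S\subset B\setminus A$. The $m$-Leray complex $\lk(X,A)[S+y_j]$ is the simplex on $S$ together with a cone over $X'[S]$. So its $(i+1)$-st homology is $\tilde H_i(X'[S])$, which therefore vanishes for $i\geq m-1$.

By induction, the non-faces of $X'$ have an $((m-1)(d+1)+1)$-partition. Add $A+y_j$ to the bottom of each of its intervals, and add $A\cup\{y_j,\dots,y_n\}$ to the top. This enlarges the bottoms by at most $d+1$.
\end{proof}

Let $K$ be non-void and $d$-collapsible. Define $\Phi_C(U,W)$ to be the least $b$ such that $\cG_{U,W}$ has a $b$-partition, or $-\infty$ if this family is empty.

\begin{lemma}\label{lemma:coll_admissible}
The function $\Phi_C$ is $(d^2+d+1)$-admissible.
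\end{lemma}
\begin{proof}
(A0) is clear. For (A1), list the sets containing $y$ before the others.

For (A2), consider the complex $X=\{\rho\subset W\setminus U:(U\cup\rho)\setminus T\in K\}$. It is void, or the join of a simplex with an induced subcomplex of a link of $K$. So it is $d$-collapsible, and hence $d$-Leray. By Lemma \ref{lemma:nonfaces}, its non-faces have a $(d^2+d+1)$-partition into intervals $[A_j,B_j]$. These intervals cover $\cG_{U,W}$. Refining each intersection optimally, we get
\[
\Phi_C(U,W)\leq d^2+d+1+\max_j\Phi_C(U\cup A_j,U\cup B_j).
\]
Each $(U\cup A_j)\setminus T$ is a non-face of $K$, and so contains a missing face.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:coll}]
Let $K=K_0\supset K_1\supset\dots\supset K_m$ be a sequence of elementary $d$-collapses ending at the void complex, with $K_{i-1}\setminus K_i=[A_i,B_i]$. All these complexes are $d$-collapsible, and we regard them as complexes on $V$.

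The families $\tol{K_{i-1}}{t}\setminus\tol{K_i}{t}$ form a monotone partition of $\tol{K}{t}$. A set $\sigma\notin\tol{K_i}{t}$ belongs to the $i$-th family if and only if $A_i\subset\sigma$ and $|\sigma\setminus B_i|\leq t$. Refine this family according to $Z=\sigma\setminus B_i$, larger sets first. We obtain a monotone partition of $\tol{K}{t}$ into the families
\begin{equation}\label{eq:parts}
[A_i\cup Z,\ B_i\cup Z]\setminus\tol{K_i}{t},\qquad Z\subset V\setminus B_i,\quad |Z|\leq t.
\end{equation}
If $K_i$ is void, \eqref{eq:parts} is an interval whose bottom has size at most $d+t$. Otherwise, unless it is empty, it has a $(d+t+\Phi_C(A_i\cup Z,B_i\cup Z))$-partition, where $\Phi_C$ is defined using $K_i$. By Lemma \ref{lemma:coll_admissible}, it remains to bound $d+t+\Phi$ for an $R$-admissible $\Phi$, with $R=d^2+d+1$.

Proposition \ref{prop:reduce}(a) with $q_0=1$ gives $\Phi\leq3R(d+1)N$. Since $d+t\leq N$, this proves the first bound.

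Now let $t\geq d^4$. If $d$ is large, Proposition \ref{prop:reduce}(b) followed by Proposition \ref{prop:hall} gives
\[
\Phi\leq N\Big(1+O\Big(\frac1d+\frac{d^3\log^4d}{t}\Big)\Big)=N\Big(1+O\Big(\frac{\log^4d}{d}\Big)\Big).
\]
This is at most $(1+\varepsilon/2)N$ for $d\geq d_0(\varepsilon)$. For the finitely many smaller $d$, Corollary \ref{cor:fixed} gives the same bound once $t$ is large. Finally, $d+t\leq 2t\leq4N/t$, which is at most $\varepsilon N/2$ for large $t$.
\end{proof}

\section[Sharp bound for d=1]{Sharp bound for $d=1$}\label{sec:d1}

When $d=1$, each family \eqref{eq:parts} is described by a Hall-type condition, and the search can be completed with no loss.

\begin{proof}[Proof of Theorem \ref{thm:d1}]
The partition \eqref{eq:parts} is valid for all $d$ and $t$, so it suffices to find a $(2t+1)$-partition of each of its families. If $A_i=\varnothing$, then $K_i$ is void and there is nothing to prove. So let $A_i=\{a\}$ and $O=B_i-a$. Then $\{a\}\notin K_i$ and $O\in K_i$. Below, covers refer to $K_i$.

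The members of \eqref{eq:parts} are the sets $\{a\}\cup Z\cup Y$, with $Y\subset O$ and $\tau(Z\cup Y)\geq t$. Since $Z$ is a cover of $Z\cup Y$, we may assume that $|Z|=t$.

Join $z\in Z$ to $y\in O$ if $\{z,y\}\notin K_i$. Let $\nu(S)\subset O$ be the neighborhood of $S\subset Z$ in this bipartite graph. The missing faces of $K_i$ have size at most $2$. So a largest face of $K_i[Z\cup Y]$ that meets $Z$ in a given face $S$ is $S\cup(Y\setminus\nu(S))$. Hence $\tau(Z\cup Y)\geq t$ if and only if
\begin{equation}\label{eq:hall}
|\nu(S)\cap Y|\geq|S|\qquad\text{for every face $S\subset Z$ of $K_i$.}
\end{equation}
Let $\cF$ be the family of sets $Y\subset O$ that satisfy \eqref{eq:hall}. Call $Y$ \emph{matchable} if some matching of the graph covers it. Such a set has at most $t$ elements.

We claim that if $Y\subset W\subset O$ and $Y$ is matchable, then $\cF\cap[Y,W]$ has a monotone partition into intervals with matchable bottoms. We argue by induction on $|W\setminus Y|$. If $Y\in\cF$, take the single interval $[Y,W]$. Otherwise, let $S$ be a minimal face violating \eqref{eq:hall}. If $\nu(S)\cap W\subset Y$, then $\cF\cap[Y,W]$ is empty. If not, take $y\in(\nu(S)\cap W)\setminus Y$ and a neighbor $z\in S$ of $y$.

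By the minimality of $S$ and Hall's theorem, $S-z$ can be matched into $\nu(S)\cap Y$. This set has at most $|S|-1$ elements, so the matching covers it. Add the edge $zy$, and let the elements of $Y\setminus\nu(S)$ keep their partners from a matching that covers $Y$. These partners lie outside $S$, so $Y+y$ is matchable. The claim follows by applying the induction hypothesis to $[Y+y,W]$ and then to $[Y,W-y]$.

Taking $Y=\varnothing$ and $W=O$, we see that $\cF$ has a $t$-partition. Adding $\{a\}\cup Z$ gives a $(2t+1)$-partition of \eqref{eq:parts}.
\end{proof}

\section{Tolerance in colorful Helly theorems}\label{sec:colorful}

Bounds on Leray numbers yield colorful theorems through the following result.

\begin{theorem}[Kalai and Meshulam {\cite[Theorem 1.6]{KM05}}]\label{thm:KM}
Let $X$ be an $m$-Leray complex on $V$ that contains all independent sets of a matroid on $V$ with rank function $\rho$. Then $\rho(V\setminus\sigma)\leq m$ for some $\sigma\in X$.
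\end{theorem}

Applying this to $X=\tol{K}{t}$ and a partition matroid, we obtain from Theorem \ref{thm:leray}:

\begin{corollary}\label{cor:colorful}
Let $\varepsilon$, $d$ and $t$ be as in Theorem \ref{thm:leray}. Let $K$ be a $d$-Leray complex on $V$, and partition $V$ into more than $(1+\varepsilon)\mu(d,t)$ non-empty color classes. Suppose that every set with one element of each color belongs to $\tol{K}{t}$. Then some color class belongs to $\tol{K}{t}$.
\end{corollary}

For fixed $d\geq2$, the number of colors required is thus at most $(1+o(1))\,t^d/d!$. The bound obtained in \cite{KL} is exponential in $t$ and assumes that $K$ is $d$-collapsible.

\begin{thebibliography}{99}

\bibitem{Eis05} D. Eisenbud, \emph{The Geometry of Syzygies}, Graduate Texts in Mathematics 229, Springer, 2005.

\bibitem{EG61} P. Erd\H{o}s and T. Gallai, On the minimal number of vertices representing the edges of a graph, \emph{Magyar Tud. Akad. Mat. Kutat\'o Int. K\"ozl.} 6 (1961), 181--203.

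\bibitem{Fra82} P. Frankl, An extremal problem for two families of sets, \emph{European J. Combin.} 3 (1982), 125--127.

\bibitem{GKR93} A. V. Geramita, M. Kreuzer and L. Robbiano, Cayley--Bacharach schemes and their canonical modules, \emph{Trans. Amer. Math. Soc.} 339 (1993), 163--189.

\bibitem{GLT82} A. Gy\'arf\'as, J. Lehel and Zs. Tuza, Upper bound on the order of $\tau$-critical hypergraphs, \emph{J. Combin. Theory Ser. B} 33 (1982), 161--165.

\bibitem{Her07} J. Herzog, A generalization of the Taylor complex construction, \emph{Comm. Algebra} 35 (2007), 1747--1756.

\bibitem{Kal84} G. Kalai, Intersection patterns of convex sets, \emph{Israel J. Math.} 48 (1984), 161--174.

\bibitem{KM05} G. Kalai and R. Meshulam, A topological colorful Helly theorem, \emph{Adv. Math.} 191 (2005), 305--311.

\bibitem{KM06} G. Kalai and R. Meshulam, Intersections of Leray complexes and regularity of monomial ideals, \emph{J. Combin. Theory Ser. A} 113 (2006), 1586--1592.

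\bibitem{KeL} A. E. K\'ezdy and J. Lehel, The equivalence of the Szemer\'edi and Petruska conjecture and the maximum order of $3$-uniform $\tau$-critical hypergraphs, arXiv:2204.02859, and the companion paper cited there.

\bibitem{KL} M. Kim and A. Lew, Leray numbers of tolerance complexes, \emph{Combinatorica} 43 (2023); arXiv:2109.03030.

\bibitem{Lov77} L. Lov\'asz, Flats in matroids and geometric graphs, in \emph{Combinatorial Surveys}, Academic Press, 1977, 45--86.

\bibitem{MO11} L. Montejano and D. Oliveros, Tolerance in Helly-type theorems, \emph{Discrete Comput. Geom.} 45 (2011), 348--357.

\bibitem{Rad42} R. Rado, A theorem on independence relations, \emph{Quart. J. Math.} 13 (1942), 83--89.

\bibitem{Sel} S. Selvaraja, Tolerance complexes of chordal graphs and squarefree symbolic powers, arXiv:2611.14384.

\bibitem{Tuz85} Zs. Tuza, Critical hypergraphs and intersecting set-pair systems, \emph{J. Combin. Theory Ser. B} 39 (1985), 134--145.

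\bibitem{Weg75} G. Wegner, $d$-collapsing and nerves of families of convex sets, \emph{Arch. Math.} 26 (1975), 317--321.

\bibitem{Yan00} K. Yanagawa, Alexander duality for Stanley--Reisner rings and squarefree $\mathbb N^n$-graded modules, \emph{J. Algebra} 225 (2000), 630--645.

\end{thebibliography}

\end{document}
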